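\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}

\title{On the optimality of the disk in a thermal insulation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the shapes which minimize the decay rate of the temperature in a planar body $\Omega$ of given area, when an amount $m$ of insulating material is optimally distributed along its boundary. Bucur, Buttazzo and Nitsch conjectured that the disk is optimal as soon as $m$ exceeds the symmetry breaking threshold $m_0\approx0.59|\Omega|$. We disprove the conjecture: an explicit ellipse is better for $m_0\le m\le\frac23|\Omega|$. On the other hand, we prove that for $m\ge2|\Omega|$ the disk is the unique minimizer among all Lipschitz sets, with a quantitative estimate, and that it is a local minimizer exactly when $m>m_0$.
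\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a conducting body, covered by a thin insulating layer whose rescaled thickness $h\ge0$ satisfies $\int_{\partial\Omega}h\,d\sigma=m$. Throughout the paper $\Omega$ is a bounded open set with Lipschitz boundary, not necessarily connected. In the thin layer limit, see Brezis-Caffarelli-Friedman \cite{BCF} and Acerbi-Buttazzo \cite{AB}, the temperature obeys the boundary condition $h\,\partial_\nu u+u=0$. Two optimization problems arise from this model, see Bucur-Buttazzo-Nitsch \cite{BBN,BBN1} and the survey of Cristoforoni-Nitsch-Trombetti \cite{CNT}.

In the \emph{energy problem} one maximizes the averaged temperature produced by a heat source. For a constant source the ball is the best shape, by Della Pietra-Nitsch-Scala-Trombetti \cite{DNST}. Radial sources are studied by Huang-Li-Li \cite{HLL} and Li-Yang \cite{LY}.

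This paper concerns the \emph{eigenvalue problem}, in which there is no source and one wants the temperature to decay as slowly as possible. After optimizing in $h$, the decay rate is
\begin{equation}\label{lambdam}
\lambda_m(\Omega):=\min_{u\in H^1(\Omega)\setminus\{0\}}Q_m(u,\Omega),\qquad
Q_m(u,\Omega):=\frac{\int_\Omega|\nabla u|^2dx+\frac1m\big(\int_{\partial\Omega}|u|\,d\sigma\big)^2}{\int_\Omega u^2dx},
\end{equation}
and the best $h$ is proportional to the trace of a nonnegative minimizer. We would like to minimize $\lambda_m(\Omega)$ under an area constraint. The question is a planar one, since in dimension $n\ge3$ small balls drive the infimum to zero \cite{BBN}.

Let $\mu=(j_{1,1}')^2=3.3899\ldots$ be the first nonzero Neumann eigenvalue of the unit disk, and set
\[
m_0:=\frac{2|B_R|}{\mu}\approx0.59\,|B_R|.
\]
The following is known about the disk. The threshold and the second item are due to Bucur-Buttazzo-Nitsch, while the value of $m_0$ and the stability are due to Huang-Li-Li.

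\begin{theorem}[{\cite[Theorems 3.1 and 4.1]{BBN}, \cite[Theorems 1.3 and 1.4]{HLL}}]\label{known}\
\begin{itemize}
\item[(1)] If $m>m_0$, the optimal distribution on $\partial B_R$ is uniform, and the second variation of $\lambda_m(\cdot)$ at $B_R$ along area preserving flows is nonnegative.
\item[(2)] If $m<m_0$, the optimal distribution is not uniform, and $B_R$ is not stationary: there is a smooth compactly supported divergence free field $V$ for which $\lambda_m((\mathrm{Id}+\epsilon V)(B_R))-\lambda_m(B_R)$ is not $o(\epsilon)$.
\end{itemize}
\end{theorem}

As recorded in \cite{HLL}, Bucur, Buttazzo and Nitsch conjectured that the disk minimizes $\lambda_m(\cdot)$ for every $m>m_0$. Nonround optimal convex bodies have been computed by Bartels-Buttazzo \cite{BB} and, in three dimensions, by Keller-Bartels-Wachsmuth \cite{KBW}. Related breaking phenomena are studied in \cite{HLL2,DO,CV}. To our knowledge, the conjecture has not been proved or disproved for any value of $m$. Our first result is that it is false.

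\begin{theorem}\label{false}
Let $E$ be the ellipse with $|E|=|B_R|$ whose axes are in the ratio $3:\sqrt7$. Then
\[
\lambda_m(E)<\lambda_m(B_R)\qquad\text{for all } m_0\le m\le\tfrac23|B_R|.
\]
\end{theorem}

The reason is that at $m=m_0$ the disk carries nonradial minimizers, and their quotient decreases to first order when the disk is stretched. For $m$ slightly above $m_0$ these functions stay far from the radial minimizer, so the second variation does not detect them.

With more material, the conclusion of the conjecture does hold. Recall the Fraenkel asymmetry $\A(\Omega)=\min|\Omega\triangle B|/|\Omega|$, the minimum being taken over the disks $B$ with $|B|=|\Omega|$.

\begin{theorem}\label{global}
There is an absolute constant $c>0$ such that, if $|\Omega|=|B_R|$ and $m\ge2|B_R|$, then
\[
\lambda_m(\Omega)\ge\lambda_m(B_R)\Big(1+c\,\frac{|B_R|}{m}\,\A(\Omega)^2\Big).
\]
In particular, for $m\ge2|B_R|$ an optimal shape exists, and the disks are the only optimal shapes.
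\end{theorem}

Finally, $m_0$ turns out to be the exact threshold for the local problem. This strengthens the stability in Theorem \ref{known}(1) to strict minimality, in a neighborhood which involves no control on the boundary or on the topology of the competitors.

\begin{theorem}\label{local}\
\begin{itemize}
\item[(1)] If $m>m_0$, there exists $\delta>0$ such that $\lambda_m(\Omega)>\lambda_m(B_R)$ whenever $|\Omega|=|B_R|$, $\Omega$ contains a disk of radius $(1-\delta)R$, and $\Omega$ is not a disk.
\item[(2)] If $m\le m_0$, there are arbitrarily small smooth perturbations $\Omega$ of $B_R$ with $|\Omega|=|B_R|$ and $\lambda_m(\Omega)<\lambda_m(B_R)$.
\end{itemize}
\end{theorem}

Thus for $m_0<m\le\frac23|B_R|$ the disk is a strict local minimizer but not a global one. We do not decide global minimality for $\frac23|B_R|<m<2|B_R|$. We do not claim that either constant is sharp, and we do not know whether the values of $m$ for which the disk is optimal form a half-line.

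Theorems \ref{global} and \ref{local}(1) come from one estimate, in which the isoperimetric inequality is integrated over the level sets of $u$ against a weight. Level sets reaching the boundary are treated in a similar spirit in \cite{DNST}. On the high levels our weight is the test function used by Bossel \cite{Bossel} and Daners \cite{Daners} for the Robin Laplacian. Their weight cannot be used on all levels, because the boundary term in \eqref{lambdam} only controls $u$ in $L^1(\partial\Omega)$. The main work is therefore on the low levels, which correspond to the poorly insulated part of the boundary.

The paper is organized as follows. Section 2 collects some facts on the radial solution. In section 3 we prove Theorem \ref{false} and Theorem \ref{local}(2). Section 4 contains the level set estimate. We apply it in section 5 to prove Theorem \ref{global}, and in section 6 to prove Theorem \ref{local}(1).

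\section{The radial solution}

Since $\lambda_{s^2m}(s\Omega)=s^{-2}\lambda_m(\Omega)$, we assume from now on that $R=1$ and $|\Omega|=\pi$. We write
\[
D(u)=\int_\Omega|\nabla u|^2dx,\qquad T(u)=\int_{\partial\Omega}|u|\,d\sigma,\qquad L(u)=\int_\Omega u^2dx,\qquad \beta=\frac{2\pi}{m}.
\]
Let $j_1<j_2<\cdots$ be the positive zeros of $J_1$. Recall that $j_1^2>14.6$ and $\sum j_n^{-2}=\frac18$. For $0\le x<j_1$, the product formula for $J_1$ (see \cite[Chapter XV]{Watson}) gives
\begin{align}
y(x)&:=\frac{xJ_0(x)}{J_1(x)}=1+\frac{xJ_1'(x)}{J_1(x)}=2-\sum_{n\ge1}\frac{2x^2}{j_n^2-x^2},\label{y}\\
\ell(x)&:=-\frac{y'(x)}{x}=\sum_{n\ge1}\frac{4j_n^2}{(j_n^2-x^2)^2}.\label{ell}
\end{align}
So $y$ is decreasing, and $\ell$ is increasing and convex with $\ell(0)=\frac12$.

Given $m>0$, let $k$ be the unique solution of $kJ_1(k)=\beta J_0(k)$ below the first zero of $J_0$, and put
\[
\lambda:=k^2,\qquad u_0(x):=J_0(k|x|).
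\]
Then $m\lambda=2\pi y(k)<4\pi$, and $k$ decreases as $m$ increases. Since $y(\sqrt\mu)=1$, we have $\lambda=\mu=\beta$ for $m=m_0$, while $\lambda<\mu$ and $y(k)>1$ for $m>m_0$. Numerical bounds for $\lambda$ will be read from the sign of the alternating series
\begin{equation}\label{series}
\beta J_0(x)-xJ_1(x)=\sum_{n\ge0}(-1)^n\frac{\beta+2n}{(n!)^2}\Big(\frac{x^2}{4}\Big)^n .
\end{equation}

The next lemma is contained in \cite{BBN,HLL}. We include a short proof.

\begin{lemma}\label{disk}
If $m\ge m_0$, then $\lambda_m(B_1)=Q_m(u_0,B_1)=\lambda$. If $m>m_0$, every minimizer is a multiple of $u_0$.
\end{lemma}

\begin{proof}
Write $u=\bar u+w$, where $\bar u$ is the angular mean of $u$. This decomposition is orthogonal for $D$ and $L$. We have $D(w)\ge\mu L(w)$ and $\frac1mT(u)^2\ge\frac1mT(\bar u)^2=\beta\int_{\partial B_1}\bar u^2d\sigma$. Moreover, $\lambda$ is the first Robin eigenvalue of $B_1$ with parameter $\beta$, and it is simple with eigenfunction $u_0$. Both claims follow.
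\end{proof}

For $0<r\le1$ we define
\[
q(r):=\frac{J_0(kr)}{kJ_1(kr)}=\frac{y(kr)}{\lambda r},\qquad
q_-(r):=\frac{2}{\lambda r}-q(r)=\sum_{n\ge1}\frac{2r}{j_n^2-\lambda r^2}.
\]
The functions $q$ and $rq$ are positive and decreasing, $q_-$ is increasing, and $q(1)=m/2\pi$. Bessel's equation gives $q'=-1+q/r-\lambda q^2$. Together with \eqref{ell}, this yields
\begin{equation}\label{qid}
\Big(\frac rq\Big)'=\frac{r}{q^2}+\lambda r,\qquad (rq)'=2q-r(1+\lambda q^2)=-r\ell(kr).
\end{equation}
Consequently, for every $t\in\R$,
\begin{equation}\label{factor}
2t-r(1+\lambda t^2)+r\ell(kr)=\lambda r\,\big(q(r)-t\big)\big(t-q_-(r)\big).
\end{equation}

\section{Ellipses which are better than the disk}

For $\tau=\tanh2s\in[0,1)$, let $E_\tau$ be the image of $B_1$ under $S=\operatorname{diag}(e^s,e^{-s})$. It has area $\pi$. If $u\in H^1(B_1)$ is nonnegative on $\partial B_1$, testing with $u\circ S^{-1}$ gives
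\begin{equation}\label{ellipse}
\lambda_m(E_\tau)\le\frac{D(u)-\tau N(u)+\frac1m\Big(\int_0^{2\pi}u(1,\theta)\sqrt{1-\tau\cos2\theta}\,d\theta\Big)^2}{\sqrt{1-\tau^2}\;L(u)},
\end{equation}
where $D$ and $L$ are computed on $B_1$ and $N(u)=\int_{B_1}(u_{x_1}^2-u_{x_2}^2)\,dx$. For $u=\sum_{n=0}^3f_n(r)\cos n\theta$, expanding $\operatorname{Re}(u_{x_1}-iu_{x_2})^2$ in Fourier modes we find
\begin{equation}\label{N}
\frac{N(u)}{\pi}=\int_0^1\Big[\frac12\Big(f_1'+\frac{f_1}{r}\Big)^2+2f_0'\Big(f_2'+\frac{2f_2}{r}\Big)+\Big(f_1'-\frac{f_1}{r}\Big)\Big(f_3'+\frac{3f_3}{r}\Big)\Big]r\,dr.
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}(2)]
Let $m=m_0$, so that $k^2=\mu$. As in \cite{BBN}, we add a Neumann eigenfunction to $u_0$ and take
\[
u=J_0(kr)+\epsilon J_1(kr)\cos\theta,\qquad 0<\epsilon\le J_0(k)/J_1(k).
\]
Then $u\ge0$ on $\partial B_1$ and $T(u)=T(u_0)$, so $Q_m(u,B_1)=\mu=\lambda_m(B_1)$. By \eqref{N},
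\[
N(u)=\frac\pi2\epsilon^2k^2\int_0^1J_0(kr)^2r\,dr>0.
\]
The boundary integral in \eqref{ellipse} equals $T(u)+O(\tau^2)$. Hence
\[
\lambda_m(E_\tau)\le\mu-\tau N(u)/L(u)+O(\tau^2)<\mu
\]
for small $\tau>0$.

Now let $m<m_0$, take $V$ as in Theorem \ref{known}(2), and put $\Omega_\epsilon=(\mathrm{Id}+\epsilon V)(B_1)$. Transplanting a minimizer of $B_1$ gives $\lambda_m(\Omega_\epsilon)\le\lambda_m(B_1)+A\epsilon+O(\epsilon^2)$ for some $A\in\R$. A dilation by $1+O(\epsilon^2)$ restores the area and changes $\lambda_m$ by $O(\epsilon^2)$. If the claim were false, we would therefore have $\lambda_m(\Omega_\epsilon)\ge\lambda_m(B_1)-O(\epsilon^2)$ for both signs of $\epsilon$. Then $A=0$ and $\lambda_m(\Omega_\epsilon)-\lambda_m(B_1)=O(\epsilon^2)$, contradicting the choice of $V$.
\end{proof}

By continuity in $m$, the first part of this proof already disproves the conjecture. To obtain an explicit range we use a polynomial test function.

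\begin{proof}[Proof of Theorem \ref{false}]
We have $E=E_{1/8}$, and the range of $m$ corresponds to $3\le\beta\le\mu$. With $w=1-r^2$, take
\[
f_0=1+\tfrac32w+\tfrac9{20}w^2,\qquad f_1=\tfrac78r\big(1+\tfrac12w\big),\qquad f_2=-\tfrac16r^2(1+w),\qquad f_3=-\tfrac1{24}r^3 .
\]
On $\partial B_1$ we have $u=\frac16(1+\cos\theta)(7-\cos\theta-\cos^2\theta)\ge0$. Integrating term by term,
\begin{align*}
L(u)/\pi&=\tfrac{491}{125}+\tfrac{539}{2048}+\tfrac1{135}+\tfrac1{4608}=4.198808\ldots,\\
D(u)/\pi&=\tfrac{657}{100}+\tfrac{343}{384}+\tfrac5{72}+\tfrac1{192}=7.537881\ldots,\\
N(u)/\pi&=\tfrac{637}{768}+\tfrac54+\tfrac7{192}=2.115885\ldots .
\end{align*}
Since $\sqrt{1-z}\le1-\frac z2-\frac{z^2}8-\frac{z^3}{16}$ for $z<1$, the boundary integral in \eqref{ellipse} is at most $2\pi K$, where
\[
K=1+\frac{\tau}{24}-\frac{\tau^2}{16}+\frac{\tau^3}{256}.
\]
For $\tau=\frac18$ we have $K^2<1.0085$ and $(1-\tau^2)^{-1/2}<1.00791$. Therefore
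\begin{equation}\label{line}
\lambda_m(E)\le1.00791\cdot\frac{7.2734+2.017\beta}{4.1988}<1.746+0.4842\,\beta .
\end{equation}

For $\beta=3$ the right hand side is $3.1986$. The series \eqref{series} is positive at $x^2=3.199$, because its first six terms sum to more than $10^{-4}$ and the remainder is positive. So $\lambda_m(B_1)>3.199$ by Lemma \ref{disk}. For $\beta=\mu$ we have $\lambda_m(B_1)=\mu>1.746+0.4842\mu$, because $\mu>3.389$.

Finally, $\lambda_m(B_1)$ is an infimum of affine functions of $\beta$, so it is concave in $\beta$. It therefore exceeds the right hand side of \eqref{line} on the whole interval $[3,\mu]$.
\end{proof}

\section{A level set estimate}

Let $u\in H^1(\Omega)$ be nonnegative and not identically zero. Our aim is a lower bound for
\[
\E(u):=D(u)+\frac1mT(u)^2-\lambda L(u).
\]
For $t\ge0$, define $\rho(t)\in[0,1]$ and the isoperimetric deficit $d(t)\ge0$ by
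\[
|\{u>t\}|=\pi\rho(t)^2,\qquad d(t)=P(\{u>t\})-2\pi\rho(t),
\]
where $P$ is the perimeter in $\R^2$. For $0<r\le1$ let
\[
v(r)=\sup\{t\ge0:\rho(t)\ge r\},\qquad \sup\emptyset=0.
\]
Thus $v(|x|)$ is the Schwarz rearrangement of $u$. The function $v$ is nonincreasing and left continuous, hence upper semicontinuous. Since $rq(r)\ge q(1)$,
\begin{equation}\label{origin}
\frac{v(r)}{q(r)}\le\frac{rv(r)}{q(1)}\le\frac{\|v(|\cdot|)\|_{L^2(B_r)}}{\sqrt\pi\,q(1)},
\end{equation}
and this tends to $0$ as $r\to0$. So $v/q$ attains a positive maximum at some $r_1\in(0,1]$. We say that $u$ is \emph{normalized} if this maximum equals $1$, that is,
\begin{equation}\label{normalized}
v\le q\ \text{ on }(0,1],\qquad v(r_1)=q(r_1)=:t_1 .
\end{equation}
Note that $t_1\ge q(1)$.

\begin{proposition}\label{key}
Let $u$ be normalized. Let $a\in[r_1,1]$ and $b\in[q_-(1),q(1)]$ be such that $v(a)\ge b$ and $v\le b$ on $(a,1]$. Let $G,\zeta$ be Lipschitz functions on $[0,b]$ with
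\begin{equation}\label{admissible}
G'\ge0,\qquad\zeta\ge0,\qquad G(t)+\zeta(t)\le t,\qquad G(0)=0,\qquad G(b)=b.
\end{equation}
Put $\bar a=\frac{1+a}2$ and let $\kappa\in\R$. If $a<1$, put $M=2/\sqrt{1-a^2}$ and assume that
\begin{equation}\label{subsolution}
(G'+|\zeta'|)^2+\lambda t^2\le\frac{2G}{\bar a}+2M\zeta+\kappa\qquad\text{a.e. on }(0,b).
\end{equation}
Then
\[
\E(u)\ge\pi(1-a^2)\big(\ell(k\bar a)-\kappa\big)+2\int_0^bG'(t)\,d(t)\,dt .
\]
\end{proposition}

\begin{proof}
By \eqref{admissible}, $\zeta(0)=\zeta(b)=0$. If $a=1$, we replace $\zeta$ by $0$ and set $M=0$. We extend $\zeta$ by zero to $[b,\infty)$, and we extend $G$ continuously by
\[
G(t)=t\quad\text{for }b\le t\le t_1,\qquad G'(t)=\frac{t}{q(\rho(t))}\quad\text{for }t>t_1,
\]
with $G'(t)=0$ where $\rho(t)=0$. Since $t\le v(\rho(t))\le q(\rho(t))$ whenever $\rho(t)>0$, we have $G'\le1$ on $(t_1,\infty)$. Hence $G+\zeta\le t$ on $[0,\infty)$.

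Let $p=G'+|\zeta'|$. We redefine $p$ to be $0$ on a Borel null set of levels. This set is chosen to contain $0$, $b$, $t_1$, the countably many $t$ with $|\{u=t\}|>0$, and the levels at which $G'$ or $\zeta'$ is undefined or one of the above relations for them fails. We still have $|\nabla G(u)|+|\nabla\zeta(u)|=p(u)|\nabla u|$ a.e., because $\nabla u=0$ a.e.\ on the preimage of a null set. If $a<1$, then by continuity \eqref{subsolution} holds at every $t\in[0,b]$ with $p^2$ in place of $(G'+|\zeta'|)^2$.

\emph{Step 1: the isoperimetric inequality.} The zero extension of $w\in H^1(\Omega)$ belongs to $BV(\R^2)$, and its total variation is
\[
V(w)=\int_\Omega|\nabla w|\,dx+\int_{\partial\Omega}|w|\,d\sigma,
\]
see \cite[Chapter 3]{AFP}. By the coarea formula,
\[
V(G(u))=\int_0^\infty G'(t)\big(2\pi\rho(t)+d(t)\big)\,dt .
\]
The function $\zeta(u)$ vanishes outside $\{u<b\}$, and this set has area at most $\pi(1-a^2)$. So the Sobolev inequality $V(w)\ge2\sqrt\pi\|w\|_{L^2}$ and the Cauchy-Schwarz inequality give
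\[
V(\zeta(u))\ge M\int_\Omega\zeta(u)\,dx .
\]
On the other hand, since $G+\zeta\le t$,
\[
2V(G(u))+2V(\zeta(u))\le2\int_\Omega p(u)|\nabla u|\,dx+2T(u)\le D(u)+\int_\Omega p(u)^2dx+\frac{T(u)^2}m+m .
\]
Combining these estimates, and using equimeasurability and $m=2\pi q(1)$, we obtain
\begin{equation}\label{step1}
\frac{\E(u)}{2\pi}\ge\frac1\pi\int_0^bG'd\,dt+2\int_0^\infty G'\rho\,dt+\int_0^1\big(2M\zeta(v)-p(v)^2-\lambda v^2\big)r\,dr-q(1).
\end{equation}

\emph{Step 2: the high levels.} By Fubini's theorem and \eqref{qid},
\[
2\int_{t_1}^\infty G'\rho\,dt=\int_0^{r_1}\Big(\frac rq\Big)'(v^2-t_1^2)\,dr=\int_0^{r_1}\Big(\frac{v^2}{q^2}+\lambda v^2\Big)r\,dr-r_1t_1 .
\]
If $|\{u=v(r)\}|=0$, then $\rho(v(r))=r$. Hence $p(v)\le v/q$ on $(0,r_1)$. We also have
\[
2\int_0^{t_1}G'\rho\,dt=2r_1t_1+2\int_{r_1}^1G(v)\,dr,\qquad r_1t_1-q(1)=\int_{r_1}^1r\ell(kr)\,dr,
\]
the second identity by \eqref{qid} and \eqref{normalized}. Thus \eqref{step1} gives
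\begin{equation}\label{step2}
\frac{\E(u)}{2\pi}\ge\frac1\pi\int_0^bG'd\,dt+\int_{r_1}^1F(r)\,dr,
\end{equation}
where
\[
F(r):=2G(v)+r\big(2M\zeta(v)-p(v)^2-\lambda v^2+\ell(kr)\big).
\]

\emph{Step 3: the remaining levels.} For $r_1<r<a$ we have $b\le v\le t_1$, so $G(v)=v$ and $p(v)\le1$. Moreover $q_-(r)\le b\le v\le q(r)$. Hence $F(r)\ge0$ by \eqref{factor}.

For $a<r<1$, \eqref{subsolution} gives
\[
F(r)\ge\frac2{\bar a}\,G(v(r))\,(\bar a-r)+r\big(\ell(kr)-\kappa\big).
\]
The first term has nonnegative integral over $(a,1)$, because $G(v(r))$ is nonincreasing and $\bar a$ is the midpoint of the interval. The second term is convex in $r$, so its integral is at least
\[
(1-a)\,\bar a\,\big(\ell(k\bar a)-\kappa\big)=\tfrac12(1-a^2)\big(\ell(k\bar a)-\kappa\big).
\]
Inserting these bounds in \eqref{step2} finishes the proof.
\end{proof}

\section{Minimality of the disk for $m\ge2|B_R|$}

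In this section we apply Proposition \ref{key} with $\zeta=0$. Let $k_*$ and $\lambda_*=k_*^2$ be the values of $k$ and $\lambda$ for $m=2\pi$, that is, for $\beta=1$. The series \eqref{series} is larger than $5\cdot10^{-4}$ at $x^2=1.576$ and smaller than $-5\cdot10^{-4}$ at $x^2=1.578$. Also $q(1)=1$ for this $m$. Using \eqref{qid}, we conclude that
\begin{equation}\label{lambdastar}
1.576<\lambda_*<1.578,\qquad\ell(k_*)=\lambda_*-1 .
\end{equation}

\begin{lemma}\label{profile}
Let $0<x\le k_*$ and $\vartheta=x^2/\lambda_*$. There is a nondecreasing Lipschitz function $g$ on $[0,1]$ such that $g(0)=0$, $g(1)=1$, $g(t)\le t$ and
\[
(g')^2+x^2t^2\le2g+\ell(x)-\frac{1-\vartheta}{6}\qquad\text{a.e. on }(0,1).
\]
\end{lemma}

\begin{proof}
We first consider $x=k_*$. Let $\omega=\sqrt{\lambda_*-1/4}\in(1.1515,1.1524)$, and let
\[
z(s)=e^{-s/2}\Big(\cos\omega s-\frac{\sin\omega s}{2\omega}\Big),
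\]
which solves $z''+z'+\lambda_*z=0$ with $z(0)=1$, $z'(0)=-1$. Its first positive zero is $s_0=\omega^{-1}\arctan2\omega$. We have
\[
-z'(s)=e^{-s/2}\Big(\cos\omega s+\Big(\omega-\frac1{4\omega}\Big)\sin\omega s\Big)>0\quad\text{on }[0,s_0],\qquad z'(s_0)^2=\lambda_*e^{-s_0}.
\]
Since $\arctan2.303>1.161$, we get $s_0>1.007$. Hence $e^{s_0}>2.737>\lambda_*/(\lambda_*-1)$ by \eqref{lambdastar}, which means that
\begin{equation}\label{numerical}
\lambda_*e^{-s_0}<\lambda_*-1 .
\end{equation}

Define $\gamma>0$ on $[0,1]$ by $\gamma(z(s))=-z'(s)$, and let $\Gamma(t)=\int_0^t\gamma$. Then $\gamma(1)=1$ and $\gamma'=1-\lambda_*t/\gamma$. Therefore
\[
\gamma^2+\lambda_*t^2=2\Gamma+\lambda_*e^{-s_0}.
\]
Taking $t=1$ and using \eqref{numerical}, we find $\Gamma(1)>1$. Since $\gamma(0)<0.8$ and $\gamma'\le1$, we also have $\Gamma(t)\le t$ for $t\le0.4$. For $0.4\le t\le1$,
\[
1+\lambda_*t^2-2t-(\lambda_*-1)=(1-t)\big(2-\lambda_*(1+t)\big)\le0 .
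\]
Consequently $g_1(t):=\min\{\Gamma(t),t\}$ satisfies $g_1(0)=0$, $g_1(1)=1$ and
\[
(g_1')^2+\lambda_*t^2\le2g_1+\ell(k_*)\qquad\text{a.e.}
\]

For general $x$, let $g_0(t)=\frac12(t+t^2)$, so that $(g_0')^2=2g_0+\frac14$. Take $g=\vartheta g_1+(1-\vartheta)g_0$. It is nondecreasing, has the required endpoint values, and satisfies $g\le t$. By convexity of the square,
\[
(g')^2+x^2t^2\le2g+\ell(k_*)-(1-\vartheta)\big(\ell(k_*)-\tfrac14\big).
\]
By \eqref{ell}, the derivative of $\ell$ with respect to $x^2$ is at most $2\ell(k_*)/(j_1^2-\lambda_*)<0.09$ for $x\le k_*$. Hence
\[
\ell(k_*)-\ell(x)\le0.09\lambda_*(1-\vartheta)\le0.15(1-\vartheta).
\]
The lemma follows, since $0.576-0.25-0.15>\frac16$.
\end{proof}

We also use the quantitative isoperimetric inequality of Fusco-Maggi-Pratelli \cite{FMP}. There is an absolute constant $C$ such that every set $U\subset\R^2$ of finite perimeter and area $\pi\rho^2>0$ satisfies
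\begin{equation}\label{fmp}
\rho\,\A(U)^2\le C\big(P(U)-2\pi\rho\big).
\end{equation}
In the next proof $C$ denotes various absolute constants.

\begin{proof}[Proof of Theorem \ref{global}]
Let $m\ge2\pi$. Then $k\le k_*$, $q(1)\ge1$, and
\[
q_-(1)\le\frac14\cdot\frac{j_1^2}{j_1^2-\lambda_*}<\frac12 .
\]
Let $u\ge0$ be a normalized minimizer in \eqref{lambdam}. By Lemma \ref{disk},
\begin{equation}\label{Edef}
\E(u)=\big(\lambda_m(\Omega)-\lambda_m(B_1)\big)L(u).
\end{equation}
Set
\[
a=\max\Big\{r\in(0,1]:v(r)\ge\frac{1+r}2\Big\},\qquad b=\bar a=\frac{1+a}2 .
\]
The set contains $r_1$, because $v(r_1)\ge q(1)\ge1$, and the maximum exists by upper semicontinuity. Clearly $v(a)\ge b$ and $q_-(1)\le b\le q(1)$. Since $v(r)<\frac{1+r}2$ for $r>a$ and $v$ is nonincreasing, $v\le b$ on $(a,1]$.

Let $g$ be given by Lemma \ref{profile} with $x=kb$, and let $G(t)=b\,g(t/b)$, $\zeta=0$. Then \eqref{admissible} and \eqref{subsolution} hold with $\kappa=\ell(kb)-\frac{1-\vartheta}6$. Here $1-\vartheta\ge1-b\ge\frac14(1-a^2)$. Since $\int_0^bG'=b\ge\frac12$, Proposition \ref{key} gives
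\begin{equation}\label{lower}
\E(u)\ge\frac{\pi}{24}(1-a^2)^2+\operatorname*{ess\,inf}_{0<t<b}d(t).
\end{equation}
In particular $\lambda_m(\Omega)\ge\lambda_m(B_1)$.

It remains to make this quantitative. For $t<b$, the set $U=\{u>t\}\subset\Omega$ has area at least $\pi a^2$. Take a disk which realizes $\A(U)$, and compare $\Omega$ with the concentric unit disk. Using \eqref{fmp} and $\rho(t)\le1$, we get
\[
\A(\Omega)\le\rho(t)^2\A(U)+2(1-a^2)\le C\sqrt{d(t)}+2(1-a^2).
\]
By \eqref{lower}, it follows that $\A(\Omega)^2\le C\,\E(u)$.

Next we bound $L(u)$. By \eqref{normalized}, $\lambda rv(r)\le y(kr)\le2$. Hence
\[
2\lambda L(u)\le8\pi\int_0^1v\,dr=8\pi\int_0^\infty\rho\,dt\le4V(u)\le D(u)+4\pi+\frac{T(u)^2}{m}+4m,
\]
and so $\lambda L(u)\le\E(u)+6m$. Since $\A(\Omega)\le2$ and $m\ge2\pi$, we conclude that
\[
\lambda L(u)\,\A(\Omega)^2\le Cm\,\E(u).
\]
By \eqref{Edef}, this is the stated inequality.
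\end{proof}

\section{Local minimality of the disk for $m>m_0$}

Fix $m>m_0$ and let $b=1/\lambda$. Since $\lambda q(1)=y(k)>1$, we have
\[
q_-(1)<b<q(1).
\]
We now use the term $\zeta$ in Proposition \ref{key}. Its coefficient $M$ is large when the set $\{u<b\}$ is small.

\begin{lemma}\label{smalltail}
There exists $a_0\in(0,1)$, depending only on $m$, with the following property. If $u$ is normalized and $v(a_0)\ge b$, then $\E(u)\ge0$, and equality can hold only if $\Omega$ is a disk.
\end{lemma}

\begin{proof}
By \eqref{qid}, $\ell(k)=1-b+\lambda(q(1)-b)^2>1-b$. Also $\ell(k)>\frac12$. So we may fix $\kappa$ with
\[
\max\{\tfrac12,1-b\}<\kappa<\ell(k).
\]
Choose $\eta\in(0,b)$ so small that $\epsilon:=\frac{\eta}{2(b-\eta)}$ satisfies $(1+3\epsilon)^2\le\kappa+b$. Then choose $a_0$ so close to $1$ that
\[
\ell(k\bar a)>\kappa\quad\text{and}\quad(2M-4)\epsilon\ge1\qquad\text{for all }a\in[a_0,1).
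\]
Let $a=\max\{r:v(r)\ge b\}$. Then $a\ge\max\{a_0,r_1\}$ and $v\le b$ on $(a,1]$.

If $a=1$, we take $G(t)=t$ and $\zeta=0$. For $t<b$ the set $\{u>t\}$ has full measure in $\Omega$. So Proposition \ref{key} gives $\E(u)\ge2b\,(P(\Omega)-2\pi)$, and the claim follows.

If $a<1$, we take
\[
\zeta(t)=\min\{t/2,\ \epsilon(b-t)\},\qquad G(t)=t-2\zeta(t).
\]
These functions satisfy \eqref{admissible}. Since $G\ge0$, $\bar a\le1$ and $\lambda t^2\le t$ on $[0,b]$, condition \eqref{subsolution} follows from
\[
(G'+|\zeta'|)^2\le\kappa+t+(2M-4)\zeta .
\]
On $(0,\eta)$ the left hand side equals $\frac14<\kappa$. On $(\eta,b)$ it equals
\[
(1+3\epsilon)^2\le\kappa+t+(b-t)\le\kappa+t+(2M-4)\zeta .
\]
Hence $\E(u)\ge\pi(1-a^2)(\ell(k\bar a)-\kappa)>0$.
\end{proof}

\begin{lemma}\label{compact}
Let $|\Omega_j|=\pi$ and $\Omega_j\supset B_{1-\delta_j}$, where $\delta_j\to0$. Let $0\le u_j\in H^1(\Omega_j)$ satisfy $L(u_j)=1$ and $Q_m(u_j,\Omega_j)\le\lambda$. Then a subsequence of the $u_j$, extended by zero, converges in $L^2(\R^2)$ to $\alpha u_0\chi_{B_1}$, where $\alpha=\|u_0\|_{L^2(B_1)}^{-1}$.
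\end{lemma}

\begin{proof}
Along a subsequence, $u_j\rightharpoonup u$ in $H^1(B_r)$ for every $r<1$. The limit satisfies $0\le u\in H^1(B_1)$ and $D(u)\le\liminf D(u_j)$. Write $L(u)=1-\xi^2$ with $\xi\ge0$. We claim that
\begin{equation}\label{lsc}
\liminf_{j\to\infty}T(u_j)\ge T(u)+2\sqrt\pi\,\xi .
\end{equation}

Fix $r<1$ and $K>0$. For large $j$, the set $A_j=\Omega_j\setminus\overline{B_r}$ has area $\pi(1-r^2)$. Apply the divergence theorem on $A_j$ to the field $\min\{u_j,K\}\,x/|x|$. Since $\operatorname{div}(x/|x|)\ge0$ and $D(u_j)\le\lambda$, we get
\[
\int_{\partial\Omega_j}\min\{u_j,K\}\,d\sigma\ge\int_{\partial B_r}\min\{u_j,K\}\,d\sigma-\sqrt{\lambda|A_j|}.
\]
Since $|\{u_j>K\}|\le K^{-2}$, the Sobolev inequality for $(u_j-K)_+$ gives
\[
\int_{\partial\Omega_j}(u_j-K)_+\,d\sigma\ge2\sqrt\pi\Big(\|u_j\|_{L^2(A_j)}-K\sqrt{|A_j|}\Big)-\frac{\sqrt\lambda}K .
\]
Moreover $\|u_j\|_{L^2(A_j)}^2\to1-\|u\|_{L^2(B_r)}^2\ge\xi^2$. We add the two inequalities and let $j\to\infty$, then $r\to1$, and then $K\to\infty$. This proves \eqref{lsc}.

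By \eqref{lsc} and Lemma \ref{disk},
\[
\lambda\ge D(u)+\frac{T(u)^2}m+\frac{4\pi}m\xi^2\ge\lambda(1-\xi^2)+\frac{4\pi}m\xi^2 .
\]
Since $m\lambda<4\pi$, this forces $\xi=0$. Hence the convergence is strong in $L^2(\R^2)$, and $u$ is a minimizer on $B_1$. By Lemma \ref{disk}, $u=\alpha u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(1)]
Suppose that the statement fails. After translations, there are sets $\Omega_j$ as in Lemma \ref{compact}, none of them a disk, with $\lambda_m(\Omega_j)\le\lambda$. Let $u_j\ge0$ be minimizers with $L(u_j)=1$. Let $v_j$ be the profiles of their rearrangements, and put $c_j=\max v_j/q$.

Rearrangement is a contraction in $L^2$. So along a subsequence $v_j\to\alpha J_0(kr)$ in $L^2(r\,dr)$, and by monotonicity the convergence is locally uniform on $(0,1)$. Since $k<\sqrt\mu$, the function $J_1$ is increasing on $[0,k]$, and therefore
\[
\frac{\alpha J_0(kr)}{q(r)}=\alpha kJ_1(kr)\le\alpha kJ_1(k).
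\]
For small $\eta>0$, we estimate $v_j/q$ by \eqref{origin} on $(0,\eta]$, by uniform convergence on $[\eta,1-\eta]$, and by $v_j(1-\eta)/q(1)$ on $[1-\eta,1]$. Letting $j\to\infty$ and then $\eta\to0$, we obtain $\limsup c_j\le\alpha kJ_1(k)$. Hence
\[
\liminf_{j\to\infty}\frac{v_j(a_0)}{c_j}\ge\frac{J_0(ka_0)}{kJ_1(k)}\ge q(1)>b .
\]
For large $j$, Lemma \ref{smalltail} applies to the normalized function $u_j/c_j$. It gives $\E(u_j)>0$, that is, $\lambda_m(\Omega_j)>\lambda$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} E. Acerbi and G. Buttazzo, \emph{Reinforcement problems in the calculus of variations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 273--284.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BB} S. Bartels and G. Buttazzo, \emph{Numerical solution of a nonlinear eigenvalue problem arising in optimal insulation}, Interfaces Free Bound. 21 (2019), 1--19.

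\bibitem{Bossel} M.-H. Bossel, \emph{Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh-Faber-Krahn et de l'in\'egalit\'e de Cheeger}, C. R. Acad. Sci. Paris S\'er. I Math. 302 (1986), 47--50.

\bibitem{BCF} H. Brezis, L. Caffarelli and A. Friedman, \emph{Reinforcement problems for elliptic equations and variational inequalities}, Ann. Mat. Pura Appl. 123 (1980), 219--246.

\bibitem{BBN} D. Bucur, G. Buttazzo and C. Nitsch, \emph{Symmetry breaking for a problem in optimal insulation}, J. Math. Pures Appl. 107 (2017), 451--463.

\bibitem{BBN1} D. Bucur, G. Buttazzo and C. Nitsch, \emph{Two optimization problems in thermal insulation}, Notices Amer. Math. Soc. 64 (2017), 830--835.

\bibitem{CNT} E. Cristoforoni, C. Nitsch and C. Trombetti, \emph{On the classical reinforcement problem and optimisation}, arXiv:2602.17331.

\bibitem{CV} E. Cristoforoni and F. Villone, \emph{Symmetry-breaking and local stability of a two-phase eigenvalue problem in optimal insulation}, arXiv:2607.07218.

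\bibitem{Daners} D. Daners, \emph{A Faber-Krahn inequality for Robin problems in any space dimension}, Math. Ann. 335 (2006), 767--785.

\bibitem{DNST} F. Della Pietra, C. Nitsch, R. Scala and C. Trombetti, \emph{An optimization problem in thermal insulation with Robin boundary conditions}, Comm. Partial Differential Equations 46 (2021), 2288--2304.

\bibitem{DO} F. Della Pietra and F. Oliva, \emph{Some remarks on optimal insulation with Robin boundary conditions}, arXiv:2409.20155.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. 168 (2008), 941--980.

\bibitem{HLL} Y. Huang, Q. Li and Q. Li, \emph{Stability analysis on the thermal insulation problems}, J. Math. Pures Appl. (2022), doi:10.1016/j.matpur.2022.11.003; arXiv:2011.00291. Theorem numbers refer to the 2020 preprint.

\bibitem{HLL2} Y. Huang, Q. Li and Q. Li, \emph{Concentration breaking on two optimization problems}, arXiv:2303.07565.

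\bibitem{KBW} H. Keller, S. Bartels and G. Wachsmuth, \emph{Numerical approximation of optimal convex and rotationally symmetric shapes for an eigenvalue problem arising in optimal insulation}, arXiv:2111.03364.

\bibitem{LY} Q. Li and H. Yang, \emph{Heat transfer shape optimization: stability and non-optimality of the ball}, arXiv:2307.09303.

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
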